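\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{On the Storage-Download Tradeoff of Nonlinear\\ Private Information Retrieval Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tradeoff between storage and download in private information retrieval as the number of messages $K$ grows, for every number of databases $N$ and every storage budget. The storage, answer and decoding functions may be arbitrary nonlinear maps. The only restriction is that messages are encoded jointly within groups of size $o(K)$. Let $\sigma$ be the storage overhead and $\delta$ the download per desired symbol. The optimal boundary lies on the hyperbola $1/\sigma+1/\delta=1$ when $\sigma I$ is a sum of $N$ orthogonal projections, and it is a line segment across each gap between such values. For $N\geq 4$ there are infinitely many segments. Linear codes that encode each message separately achieve the whole boundary, so the advantage that nonlinear codes have for two messages disappears in the limit. The main step is the converse across the gaps. It turns any sequence of codes into a lattice with two submodular functions, and analyzes this lattice by peeling cycle-free codes.
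\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{chor}, a user downloads one of $K$ messages from $N$ databases, none of which may learn which message was requested. When every database holds all the messages, the smallest download cost is known exactly \cite{sunjafar}. It is natural to ask how this cost grows when the databases store less.

Most answers assume a particular storage code. Chan, Ho and Yamamoto \cite{chan} proved $1/\sigma+1/\delta\leq1$ for a class of linear schemes built on scalar codes, where $\sigma$ is the storage overhead and $\delta$ is the download per desired symbol. Maximum distance separable (MDS) codes attain this bound \cite{chan,tajeddine}. The capacity is known for separately MDS-coded storage \cite{banawan} and for uncoded storage \cite{attia}, and the two constructions were combined in \cite{arasli}. Joint encoding of the messages can do better when $K$ is small \cite{suntian,xu}. For two messages and two databases, nonlinear codes provably outperform linear ones \cite{multiround,tsc}.

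Much less is known once linearity is dropped. Tian \cite{tian} characterized the minimum storage end of the tradeoff, and located the minimum download end to within one message. He also gave evidence that an exact solution may need more than Shannon type inequalities. Guo, Zhou and Tian \cite{guo} approximated the curve between the two ends within a factor of two. Even for $K\to\infty$, these results leave open whether the known schemes are optimal and whether nonlinearity keeps its advantage.

We answer both questions for all codes whose jointly encoded groups of messages have size $o(K)$. This class contains every code that encodes the messages separately. The groups may be very large, the encoders may vary with the group and with $K$, and the retrieval protocol is unrestricted. The optimal region is governed by the set $\Sigma_N$ of scalars that are sums of $N$ orthogonal projections, which was determined by Kruglyak, Rabanovich and Samoilenko \cite{krs02}. For $N\geq4$ this set is an interval together with two sequences converging to its endpoints. The optimal boundary follows the hyperbola over $\Sigma_N$ and a chord over each gap. It improves on space-sharing among the schemes above, and it is achieved by linear codes.

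The difficult part is the converse in the gaps. For subspaces, the gaps are explained by reflection functors \cite{bgp,krs02}, which rely on kernels and on the modular law for dimension. Random variables have neither, since mutual information usually cannot be extracted as a common variable \cite{gk}. We show that privacy supplies a substitute: the interference left in the answers is, in the limit, a submodular function on a lattice of auxiliary channels. We then prove a version of the gap phenomenon for lattices that need not be modular. The converse does not cover codes that jointly encode a constant fraction of all the messages.

\section{Problem Definition}

We use the model of \cite{tian}, and add a parameter that measures how many messages are encoded together.

\subsection{Codes and Message Groups}

The messages $W_1,\ldots,W_K$ are independent and uniform on $\mathcal{X}^L$. Logarithms and entropies are taken to base $|\mathcal{X}|$. The user has a random key $\F$, which takes finitely many values and is independent of the messages.

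\begin{definition}
In a PIR code, database $n$ stores a function $S_n\in\mathcal{S}_n$ of the messages. To retrieve $W_k$, the user sends it a query $Q_n^{[k]}$ determined by $(k,\F)$. The answer $A_n^{[k]}\in\mathcal{Y}^{\ell_n}$ is determined by $(Q_n^{[k]},S_n)$, and its length $\ell_n$ by the query alone. We write $A^{[k]}=(A_1^{[k]},\ldots,A_N^{[k]})$ and impose two conditions.
\begin{enumerate}[itemsep=0pt]
\item \textbf{Correctness:} $W_k$ is determined by $(A^{[k]},\F)$.
\item \textbf{Privacy:} for each $n$, the distribution of $Q_n^{[k]}$ does not depend on $k$.
\end{enumerate}
\end{definition}

An answer depends on the key only through its query. Hence, for any random variable $O$ such that $(O,W_1,\ldots,W_K)$ is independent of $\F$,
\begin{align}
H(A_n^{[k]}|\F,O)=H(A_n^{[k']}|\F,O)\quad\text{for all }k,k'.\label{eq:privacy}
\end{align}

\begin{definition}
A code has group size at most $g$ if $\{1,\ldots,K\}$ can be partitioned into groups $G$ with $|G|\leq g$ so that each $S_n$ is a tuple $(S_{n,G})_G$, where $S_{n,G}$ is an arbitrary function of $W_G=(W_k)_{k\in G}$.
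\end{definition}

Separate encoding is the case $g=1$. An answer may combine all the groups in any manner.

\subsection{Costs and the Asymptotic Region}

The storage overhead and the total download cost are
\begin{align}
\sigma=\frac{\sum_n\log|\mathcal{S}_n|}{KL},\qquad \delta=\frac{\sum_n\mathbb{E}(\ell_n)\log|\mathcal{Y}|}{L}.
\end{align}
The per-database costs of \cite{tian} are $\alpha=K\sigma/N$ and $\beta=\delta/N$. Since the groups are independent, these definitions give
\begin{align}
\sum_n\sum_G H(S_{n,G})\leq\sigma KL,\qquad H(A^{[k]}|\F)\leq\delta L.\label{eq:costs}
\end{align}

\begin{definition}\label{def:ach}
A pair $(\sigma,\delta)\in\mathbb{R}^2$ is achievable if there is a sequence of $N$-database codes, indexed by $t$, with $g_t/K_t\to0$, $\limsup\sigma_t\leq\sigma$ and $\limsup\delta_t\leq\delta$. The message length and the alphabets may vary arbitrarily with $t$.
\end{definition}

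\section{Characterization of the Tradeoff}

We first state the optimal region, and then give the codes that achieve it.

\subsection{The Optimal Region}

Let $d_1=N$ and $d_{j+1}=N-N/d_j$. For $N\geq4$ this sequence decreases to $d_\infty=(N+\sqrt{N^2-4N})/2$, and we set
\begin{align}
\Sigma_N=\{N/d_j:j\geq1\}\ \cup\ [N/d_\infty,\,d_\infty]\ \cup\ \{d_j:j\geq1\}.
\end{align}
For $N=2$ we keep only $j=1$, for $N=3$ only $j=1,2$, and in both cases we omit the interval. Thus $\Sigma_2=\{1,2\}$ and $\Sigma_3=\{1,\frac32,2,3\}$. A \emph{gap} is a bounded connected component of $\mathbb{R}\setminus\Sigma_N$. The first gap is always $(1,\frac{N}{N-1})$.

\begin{theorem}\label{thm:main}
For every $N\geq2$, the set of achievable pairs is the closed convex hull of
\begin{align}
\bigcup_{x\in\Sigma_N,\ x>1}\left\{(\sigma,\delta):\ \sigma\geq x,\ \delta\geq\frac{x}{x-1}\right\}.
\end{align}
Every pair in this set is achievable by linear codes of group size one.
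\end{theorem}

The boundary can be written out as follows.

\begin{corollary}
No pair with $\sigma<\frac{N}{N-1}$ is achievable. For $\sigma\geq\frac N{N-1}$, the minimum download cost is
\begin{align}
\delta^*(\sigma)=
\begin{cases}
\dfrac{\sigma}{\sigma-1}, & \sigma\in\Sigma_N,\\[2mm]
1+\dfrac{x+y-\sigma-1}{(x-1)(y-1)}, & \sigma\text{ in the gap }(x,y),\\[3mm]
\dfrac{N}{N-1}, & \sigma\geq N.
\end{cases}
\end{align}
\end{corollary}

The MDS points $(\frac NT,\frac N{N-T})$, $1\leq T<N$, are therefore optimal among all the nonlinear codes of Definition \ref{def:ach}. The schemes of \cite{banawan,attia,arasli} give only finitely many points on the hyperbola, so space-sharing among them is suboptimal for every $N\geq4$. When $N=4$, the corner points of the optimal boundary are
\begin{align*}
(\tfrac43,4),\ (\tfrac32,3),\ (\tfrac85,\tfrac83),\ (\tfrac53,\tfrac52),\ \ldots,\ (2,2),\ \ldots,\ (\tfrac52,\tfrac53),\ (\tfrac83,\tfrac85),\ (3,\tfrac32),\ (4,\tfrac43),
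\end{align*}
and those schemes give five of them. Every gap contributes an inequality that is stronger there than the hyperbola. For instance, the gap $(\frac32,\frac85)$ gives $10\sigma+3\delta\geq24$.

\subsection{Linear Codes at the Extreme Points}

Consider first $N=4$ and $\sigma=5/3$. Write $W_k=(a_k,b_k,c_k)$, where each part is a row vector of length two over a finite field. The four databases store $a_k$, $b_k$, $c_k$ and $(a_k+b_k,\,b_k+c_k)$. For $n\leq3$, let $M_n$ be the $2\times3$ matrix that inserts a zero in position $n$ of a row vector, and let $M_4=0$.

To retrieve $W_\theta$, the user draws independent uniform $2\times3$ matrices $Q_1,\ldots,Q_K$. Database $n$ receives these matrices with $M_n$ added to $Q_\theta$. It multiplies its vectors of message $k$ by the $k$-th matrix and sums over $k$. Subtracting the two vectors returned by database 4 from sums of the other answers leaves
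\begin{align*}
a_\theta M_1+b_\theta M_2=(b_{\theta1},\,a_{\theta1},\,a_{\theta2}+b_{\theta2}),\qquad
b_\theta M_2+c_\theta M_3=(b_{\theta1}+c_{\theta1},\,c_{\theta2},\,b_{\theta2}),
\end{align*}
which determine $W_\theta$. This gives $\delta=15/6=5/2$, while space-sharing between $(\frac32,3)$ and $(2,2)$ gives $8/3$. The general construction has the same form, which extends the query structure of \cite{chan,tajeddine} to vector codes.

\begin{theorem}\label{thm:code}
For every rational $x\in\Sigma_N$ with $x>1$ and every $K$, there is a linear code of group size one with $\sigma=x$ and $\delta=x/(x-1)$. Any finitely many of these codes can be taken over the same finite field.
\end{theorem}

The proof is in Appendix \ref{app:code}. The rational points are dense in $\Sigma_N$, so space-sharing and passage to the limit give the achievability half of Theorem \ref{thm:main}.

\section{The Outer Bound via a Lattice of Auxiliary Channels}

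Fix an achievable pair $(\sigma,\delta)$ and a sequence of codes that achieves it. Two lemmas about an associated lattice are stated below, and the converse is then deduced from them. A function $h$ on a lattice is \emph{submodular} if $h(U\vee V)+h(U\wedge V)\leq h(U)+h(V)$.

\subsection{The Limit Lattice}

Informally, an element $U$ of the lattice is a possibly noisy observation of each message group. The number $h(U)$ is the fraction of the data that it reveals. The number $\nu(U)$ is the entropy left in the answers when many undesired groups are seen only through $U$ and all other messages are known.

\begin{lemma}\label{lem:lattice}
There exist a lattice $\cL$ with least element $0$ and greatest element $1$, elements $S_1,\ldots,S_N\in\cL$, and real functions $h,\nu$ on $\cL$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $h$ is strictly increasing and submodular, $h(0)=0$, $h(1)=1$, and $\sum_nh(S_n)\leq\sigma$.
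\item For every sequence $U_1,U_2,\ldots$ and every countable set $\mathcal{C}\subseteq\cL$, there are a subsequence and an element $U$ such that $h(U_j\vee X)\to h(U\vee X)$ along the subsequence for all $X\in\mathcal{C}\cup\{0\}$, and $\nu(U)\leq\liminf_j\nu(U_j)$.
\item $\nu$ is nonincreasing and submodular, $\nu(1)=0$, and $\nu(0)\leq\delta-1$.
\item For every $U\in\cL$,
\begin{align}
R(U)\triangleq(N-1)\nu(U)-\sum_n\nu(U\vee S_n)\geq1-h(U).\label{eq:R}
\end{align}
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:lattice}. It uses an ultrafilter limit, as is done for pseudofinite dimensions \cite{hrushovski}, and it chooses auxiliary channels by an extremal principle in the manner of \cite{gengnair}. The key assertion is the submodularity of $\nu$. A related phenomenon, in which a product structure forces Ingleton's inequality, appears in \cite{berczi}.

We call the element $U$ in (b) a \emph{cluster element}. Since $X\leq Y$ is equivalent to $h(X\vee Y)=h(Y)$, bounds $B\leq U_j\leq C$ pass to $U$ if $B,C\in\mathcal{C}$. Thus (b) shows that all the maxima taken below are attained. Also, a decreasing sequence $U_j$ has a limit $U$ below all its terms, with $h(U_j)\to h(U)$ and $\nu(U_j)\to\nu(U)$. To see this, put all the $U_j$ in $\mathcal{C}$ and use that $\nu$ is nonincreasing.

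\subsection{A Gap Phenomenon without Modularity}

The next lemma says that if no part of the data is stored with redundancy $x$, then the interference cannot have larger redundancy. When $x$ is the upper end of a gap, the bound drops across the entire gap.

\begin{lemma}\label{lem:slope}
Let $B\leq C$ in $\cL$, let $T_n=(S_n\vee B)\wedge C$, and let $x>1$. Suppose that
\begin{align}
\sum_n\big[h(T_n\wedge U)-h(B)\big]<x\big[h(U)-h(B)\big]\quad\text{whenever }B<U\leq C.\label{eq:hyp}
\end{align}
Then
\begin{align}
\sum_n\big[\nu(B)-\nu(T_n)\big]\leq c\,\big[\nu(B)-\nu(C)\big]\label{eq:concl}
\end{align}
holds with $c=x$. If $(x',x)$ is a gap, it holds with $c=x'$.
\end{lemma}

The proof is in Appendix \ref{app:slope}, and its idea is as follows. We lay out a chain of parity checks whose symbols are assigned cyclically to the databases, in the pattern of the spectral tetris construction \cite{tetris}. If \eqref{eq:concl} fails, then peeling this chain inside $\cL$ does not erase everything. It ends in a stopping set \cite{di}, in which each symbol lies below the join of the other symbols of its check. A second chain shows that this stopping set violates \eqref{eq:hyp}.

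The two chains interact through the following combinatorial fact, proved in Appendix \ref{app:tile}. A \emph{cell} $a$ is the interval $[a,a+1]$, and a \emph{$d$-segment} $l$ is the interval $[ld,(l+1)d]$, where $a,l$ are integers. The \emph{square} $(a,i)$ is the product of two cells. Two intervals or rectangles \emph{meet} if their interiors intersect.

\begin{lemma}\label{lem:tile}
Let $\{d,e\}=\{d_j,N/d_j\}$ for some $j$. Let $n_1,n_2$ be positive multiples of $N$ such that $n_1/e$ and $n_2/d$ are integers. Cut $[0,n_1]\times[0,n_2]$ into tiles of size $e\times d$. Fix $\epsilon=\pm1$ and an integer $c$, and mark the squares $(a,i)$ with $a\equiv\epsilon i+c\pmod N$. Then for every nonempty set $Z$ of marked squares, some tile meets exactly one square of $Z$.
\end{lemma}

\subsection{Completing the Outer Bound}

We split the data into layers of decreasing redundancy, as in a Harder--Narasimhan filtration \cite{hn}, and apply Lemma \ref{lem:slope} to each layer.

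\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
Fix $\eta>0$. Choose points $N=x_0>x_1>\cdots>x_m=\frac N{N-1}$ of $\Sigma_N$ so that each $(x_l,x_{l-1})$ is a gap or has length at most $\eta$. Put $c_0=N$. For $l\geq1$, put $c_l=x_l$ if $(x_l,x_{l-1})$ is a gap, and $c_l=x_{l-1}$ otherwise. Then $c_l$ is nonincreasing and $x_l\leq c_l\leq x_l+\eta$.

Define $E(U)=\sum_n[h(S_n)+h(U)-h(S_n\vee U)]$. Let $U_{-1}=0$. For $l=0,\ldots,m$, let $U_l$ maximize $E(U)-x_lh(U)$ over $U\geq U_{l-1}$, with $h(U_l)$ as large as possible among the maximizers. Put
\begin{align*}
w_l=h(U_l)-h(U_{l-1}),\qquad y_l=\nu(U_{l-1})-\nu(U_l).
\end{align*}
Comparing $U_l$ with $U_{l-1}$, and with the elements above it, gives
\begin{align}
E(U_l)-E(U_{l-1})&\geq x_lw_l,\label{eq:layer}\\
E(U)-E(U_l)&<x_l\big[h(U)-h(U_l)\big]\quad\text{for all }U>U_l.\label{eq:free}
\end{align}
For $B\leq C$, submodularity applied to the pair $S_n\vee B$ and $C$ gives
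\begin{align}
\sum_n\big[h((S_n\vee B)\wedge C)-h(B)\big]&\leq E(C)-E(B),\label{eq:E}\\
R(B)-R(C)&\leq\sum_n\big[\nu(B)-\nu((S_n\vee B)\wedge C)\big]-\big[\nu(B)-\nu(C)\big].\label{eq:Rdiff}
\end{align}
By \eqref{eq:free} and \eqref{eq:E}, hypothesis \eqref{eq:hyp} holds for $B=U_l$, $x=x_l$ and every $C\geq U_l$.

Take first $B=U_m$ and $C=1$. As $(1,x_m)$ is a gap and $R(1)=0$, Lemma \ref{lem:slope} and \eqref{eq:Rdiff} give $R(U_m)\leq0$. By \eqref{eq:R}, $U_m=1$. Thus $\sum_lw_l=1$, and summing \eqref{eq:layer} gives
\begin{align}
\sigma\geq E(1)\geq\sum_lw_lx_l.\label{eq:storage}
\end{align}

Next take $B=U_{l-1}$ and $C=U_l$. We obtain $R(U_{l-1})-R(U_l)\leq(c_l-1)y_l$. For $l\geq1$ this follows from Lemma \ref{lem:slope} and \eqref{eq:Rdiff}, and for $l=0$ from \eqref{eq:Rdiff} and the monotonicity of $\nu$. Summing and using \eqref{eq:R},
\begin{align*}
\sum_{l\geq k}(c_l-1)y_l\geq R(U_{k-1})\geq\sum_{l\geq k}w_l,\qquad k=0,\ldots,m.
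\end{align*}
The weights $1/(c_l-1)$ are positive and nondecreasing, so summation by parts yields $\sum_ly_l\geq\sum_lw_l/(c_l-1)$. Therefore
\begin{align}
\delta\geq1+\nu(0)=1+\sum_ly_l\geq\sum_lw_l\frac{c_l}{c_l-1}\geq\sum_lw_l\frac{x_l}{x_l-1}-(N-1)^2\eta.\label{eq:download}
\end{align}
By \eqref{eq:storage} and \eqref{eq:download}, the pair $(\sigma,\delta+(N-1)^2\eta)$ lies in the stated convex hull. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Conclusion}

We characterized the storage-download tradeoff in the limit of many messages, for every $N$ and for all nonlinear codes of group size $o(K)$. The boundary consists of points of a hyperbola and chords between them, and separate linear encoding is optimal throughout. Two questions are not settled here. The first is whether the same region holds for groups of size proportional to $K$; our proof that $\nu$ is submodular needs many independently encoded groups. The second is the tradeoff for finite $K$, for which our limiting argument gives no explicit error term.

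\appendix
\section{Proof of Theorem \ref{thm:code}}\label{app:code}

We use two known results.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If $x\in\Sigma_N$ is rational, then for some $p$ there are orthogonal projections $P_1,\ldots,P_N$ on $\mathbb{C}^p$ with $\sum_nP_n=xI$ \cite{krs02,krs03}.
\item Let $C_1,C_2,\ldots$ be finitely many complex square matrices of the same size, such that $\dim\sum_iC_iV\geq\dim V$ for every subspace $V$. Then $\sum_iC_i\otimes X_i$ is invertible for some $z$ and some $z\times z$ matrices $X_i$ \cite[Theorem 1.4]{ggow}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:code}]
Take $P_n$ as in (i), of rank $v_n$. Then $\sum_nv_n=xp$, and $r=(x-1)p$ is a positive integer. Write $P_n=G_n^*G_n$, where $G_n$ is $v_n\times p$ with orthonormal rows, and stack the $G_n$ into a matrix $G$. Since $G^*G=xI$, there is an $r\times xp$ matrix $H=(H_1,\ldots,H_N)$ with $HG=0$, $HH^*=I$ and $H^*H=I-GG^*/x$. In particular $H_n^*H_n=(1-1/x)I$. The $r\times p$ matrices $B_n=H_nG_n$ thus satisfy
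\begin{align*}
\sum_nB_n=0,\qquad\sum_nB_nB_n^*=I,\qquad\sum_nB_n^*B_n=(x-1)I.
\end{align*}

Let $C_i$ run over the square matrices $B_n\otimes D$, where $D$ is a $p\times r$ matrix unit. Then $\sum_iC_iC_i^*=\sum_iC_i^*C_i=rI$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto a subspace $V$ and onto $\sum_iC_iV$. In the Frobenius norm,
\begin{align*}
r\dim V=\sum_i\|C_i\Pi\|^2=\sum_i\|\Pi'C_i\Pi\|^2\leq\sum_i\|\Pi'C_i\|^2=r\dim\sum_iC_iV.
\end{align*}
By (ii), after collecting the terms with the same $n$, there are $rz\times pz$ matrices $M_n$ such that $\sum_nB_n\otimes M_n^{\mathsf T}$ is invertible. Equivalently, the map $W\mapsto\sum_nB_nWM_n$ is a bijection from $p\times rz$ matrices to $r\times pz$ matrices.

The subring of $\mathbb{C}$ generated by the entries of all $G_n,H_n,M_n$ and by the inverse of this determinant is finitely generated. Its quotient by a maximal ideal is a finite field, over which both $\sum_nB_n=0$ and the invertibility remain true. Finitely many values of $x$ can be treated at once in this way.

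Over this field, let each $W_k$ be a $p\times rz$ matrix, and let database $n$ store $G_nW_k$ for all $k$. To retrieve $W_\theta$, draw independent uniform $rz\times pz$ matrices $Q_k$. Database $n$ receives them with $M_n$ added to $Q_\theta$, so its query is uniform for every $\theta$. It returns
\begin{align*}
A_n=\sum_kG_nW_kQ_k+G_nW_\theta M_n.
\end{align*}
Then $\sum_nH_nA_n=\sum_nB_nW_\theta M_n$, which determines $W_\theta$. The storage overhead is $\sum_nv_n/p=x$, and the download cost is $xp\cdot pz/(prz)=x/(x-1)$.
\end{proof}

\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}

Fix a nonprincipal ultrafilter on the code indices $t$, and write $\Lim$ for limits along it. The index $t$ is usually suppressed.

\paragraph{Observations and the function $h$.}
A \emph{probe} of a group $G$ is a channel with input $W_G$ and finite output alphabet, together with an integer label. Distinct probes use independent noise, which is also independent of the messages and of $\F$. An \emph{observation} $Y$ specifies a finite set $Y_G$ of probes for every $t$ and every group $G$. We also write $Y_G$ for their outputs. The stored contents define observations $S_n$, the identity channels define an observation $1$, and the empty sets define $0$. Let
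\begin{align*}
h(Y)=\Lim\frac1{KL}\sum_GI(Y_G;W_G).
\end{align*}
The probes of a group are conditionally independent given $W_G$, so $h$ is monotone and submodular with respect to unions of probe sets. Write $Y\leq Y'$ if $h(Y\cup Y')=h(Y')$. By submodularity this is a preorder in which unions are least upper bounds. Let $\cL$ be the set of its equivalence classes. Then $\cL$ has joins, and $h$ is strictly increasing on $\cL$. By \eqref{eq:costs}, $\sum_nh(S_n)\leq\sigma$.

\paragraph{The function $\nu$.}
Draw $\theta_0,\theta_1,\ldots$ independently and uniformly from $\{1,\ldots,K\}$, and let $G_i$ be the group of $\theta_i$. For a list of observations, define
\begin{align*}
f(Y^{(1)},\ldots,Y^{(m)})=\Lim\frac1L\,\mathbb{E}\,H\big(A^{[\theta_0]}\,\big|\,\F,Y^{(1)}_{G_1},\ldots,Y^{(m)}_{G_m},W_{\rm rest}\big).
\end{align*}
Here $W_{\rm rest}$ consists of the messages outside $G_1,\ldots,G_m$, and the entropy is computed for fixed $\theta_i$'s and then averaged. Since $g/K\to0$, any fixed number of the $G_i$ are distinct with probability tending to one. The normalized entropies are bounded, so we may always assume that the $G_i$ are distinct.

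The function $f$ is symmetric and does not increase when probes are added. Appending to the list an observation that contains $1$ leaves it unchanged. As $W_{\theta_0}$ is part of $W_{\rm rest}$, correctness and \eqref{eq:costs} give $0\leq f\leq\delta-1$.

If $\bX\subseteq\bX'$ and $\bY\subseteq\bY'$ are lists, with inclusion understood entrywise, then
\begin{align}
f(\bX,\bY)+f(\bX',\bY')\leq f(\bX',\bY)+f(\bX,\bY').\label{eq:fsub}
\end{align}
Indeed, the two lists observe disjoint sets of independent groups. Therefore
\begin{align*}
I(A^{[\theta_0]};\bX'|\bX,\bY,\F,W_{\rm rest})=H(\bX'|\bX)-H(\bX'|A^{[\theta_0]},\bX,\bY,\F,W_{\rm rest}),
\end{align*}
and the right side can only grow when $\bY$ is enlarged to $\bY'$.

Let $\Delta(\bX;Y)=f(\bX,Y)-f(\bX)$. This is the averaged, normalized information that the answers carry about the group observed through $Y$, given all the conditioning variables of $f(\bX,Y)$. It is nonnegative. Applying \eqref{eq:fsub} to enlargements by $1$ shows that it does not increase when $\bX$ is lengthened. Successive increments add up to at most $\delta$, so
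\begin{align}
\Delta(\bX;Y)\leq\frac{\delta}{m+1}\quad\text{if $\bX$ contains $m$ copies of $Y$.}\label{eq:small}
\end{align}
Write $Y^m$ for a list of $m$ copies of $Y$, and define
\begin{align*}
\nu_0(Y)=\lim_{m\to\infty}f(Y^m)=\sup_mf(Y^m),\qquad\nu(U)=\inf\{\nu_0(Y):Y\text{ represents }U\}.
\end{align*}
If $Y,Y'$ represent $U\leq U'$, then $Y\cup Y'$ represents $U'$. Hence $\nu$ is nonincreasing. Clearly $\nu(1)=0$ and $\nu(0)\leq\delta-1$.

\begin{proof}[Proof of (b) and (a)]
Choose representatives $Y_j$ of $U_j$ with $\nu_0(Y_j)\leq\nu(U_j)+1/j$, and fix representatives of the elements of $\mathcal{C}\cup\{0\}$. Enumerate the functionals $Y\mapsto h(Y\cup X)$ and $Y\mapsto f(Y^m)$ as $\Phi_1,\Phi_2,\ldots$. Each has the form $\Phi_a=\Lim\Phi_{a,t}$, where $\Phi_{a,t}$ depends only on the probes for code $t$. Pass to a subsequence along which $\nu(U_j)$ tends to its lower limit and every $\Phi_a(Y_j)$ converges, and renumber it.

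Let $j(t)$ be the largest $j\leq t$ such that $|\Phi_{a,t}(Y_j)-\Phi_a(Y_j)|\leq1/j$ for all $a\leq j$, or $1$ if there is none. Then $j(t)\to\infty$ along the ultrafilter. The observation $Y$ that agrees with $Y_{j(t)}$ on code $t$ has $\Phi_a(Y)=\lim_j\Phi_a(Y_j)$ for every $a$. In particular $f(Y^m)\leq\lim_j\nu(U_j)$ for every $m$. Its class is the required cluster element, which proves (b).

By (b), $h$ attains a maximum on the common lower bounds of two elements. These lower bounds are closed under joins, so the maximizer is the greatest of them. Thus $\cL$ is a lattice. Submodularity of $h$ for unions, applied to $Y\cup X$ and $Y'\cup X$ with $X$ representing the meet, gives submodularity on $\cL$. This proves (a).
\end{proof}

\begin{proof}[Proof of (c)]
It remains to prove that $\nu$ is submodular. Let $Y,Y'$ be any representatives of $U,U'$, and put $f_\infty=\lim_mf(Y^m,Y'^m)$. By \eqref{eq:fsub} and monotonicity,
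\begin{align*}
f(Y^m,Y'^m)+f((Y\cup Y')^{2m})\leq f((Y\cup Y')^m,Y'^m)+f(Y^m,(Y\cup Y')^m)\leq f(Y'^{2m})+f(Y^{2m}).
\end{align*}
Hence $f_\infty+\nu(U\vee U')\leq\nu_0(Y)+\nu_0(Y')$. It therefore suffices to show that $\nu(U\wedge U')\leq f_\infty$.

Fix a positive integer $\lambda$. For every code and every group $G$, choose a probe $V_G$ with a new label that maximizes
\begin{align*}
J(V_G)=I(V_G;W_G)-\lambda I(V_G;W_G|Y_G)-\lambda I(V_G;W_G|Y'_G).
\end{align*}
The maximum exists by Carath\'eodory's theorem, since $J$ is the average of a continuous function of the posterior distribution of $W_G$. Call the resulting observation $V_\lambda$. A constant probe has $J=0$, so
\begin{align}
h(V_\lambda\cup Y)-h(Y)\leq1/\lambda,\qquad h(V_\lambda\cup Y')-h(Y')\leq1/\lambda.\label{eq:near}
\end{align}
Let $Z$ be any further channel output from $W_G$, with independent noise. The inequality $J(V_G,Z)\leq J(V_G)$ and conditional independence give
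\begin{align*}
I(Z;W_G|V_G)&\leq\lambda I(Z;W_G|V_G,Y_G)+\lambda I(Z;W_G|V_G,Y'_G)\\
&\leq\lambda I(Z;W_G|Y_G)+\lambda I(Z;W_G|Y'_G).
\end{align*}
Fix the $\theta_i$'s and a list $\bX$, and let $G$ be the next group after those observed by $\bX$. Take for $Z$ the tuple consisting of $A^{[\theta_0]}$, $\F$, the outputs of $\bX$, and the messages outside $G$ and outside the groups of $\bX$. All components except $A^{[\theta_0]}$ are jointly independent of $W_G$ and its probes. After averaging, the last inequality becomes
\begin{align*}
\Delta(\bX;V_\lambda)\leq\lambda\Delta(\bX;Y)+\lambda\Delta(\bX;Y').
\end{align*}
Apply this $k$ times, to lists that contain $Y^m$ and $Y'^m$. By \eqref{eq:small},
\begin{align*}
f(V_\lambda^k)\leq f(Y^m,Y'^m,V_\lambda^k)\leq f(Y^m,Y'^m)+\frac{2k\lambda\delta}{m+1}.
\end{align*}
Letting $m\to\infty$ and then $k\to\infty$ gives $\nu_0(V_\lambda)\leq f_\infty$ for every $\lambda$. Let $V$ be a cluster element of the classes of $V_1,V_2,\ldots$, with $\mathcal{C}=\{U,U'\}$. By \eqref{eq:near}, $V\leq U\wedge U'$. Hence $\nu(U\wedge U')\leq\nu(V)\leq f_\infty$.
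\end{proof}

\begin{proof}[Proof of (d)]
Let $Y$ represent $U$. Let $O$ consist of $Y_{G_0},\ldots,Y_{G_m}$ and the messages outside $G_0,\ldots,G_m$. For fixed $\theta_i$'s,
\begin{align*}
\sum_nI\big(A^{[\theta_{m+1}]};S_{n,G_0},\ldots,S_{n,G_m}\big|\F,O\big)
&\geq\sum_nH\big(A_n^{[\theta_{m+1}]}\big|\F,O\big)
=\sum_nH\big(A_n^{[\theta_0]}\big|\F,O\big)\\
&\geq H\big(A^{[\theta_0]}\big|\F,O\big)\\
&\geq H(W_{\theta_0}|Y_{G_0})+H\big(A^{[\theta_0]}\big|\F,O,W_{G_0}\big).
\end{align*}
The first step holds because $O$ and $S_{n,G_0},\ldots,S_{n,G_m}$ determine $S_n$. The equality is \eqref{eq:privacy}, and the last step uses correctness. Moreover, $\mathbb{E}H(W_{\theta_0}|Y_{G_0})\geq\frac1K\sum_GH(W_G|Y_G)$. Averaging and normalizing, we get
\begin{align*}
\sum_n\big[f(Y^{m+1})-f((Y\cup S_n)^{m+1})\big]\geq1-h(U)+f(Y^m).
\end{align*}
Let $m\to\infty$, and use $\nu_0(Y\cup S_n)\geq\nu(U\vee S_n)$. This gives $(N-1)\nu_0(Y)-\sum_n\nu(U\vee S_n)\geq1-h(U)$. Taking the infimum over $Y$ proves \eqref{eq:R}.
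\end{proof}

\section{Proof of Lemma \ref{lem:slope}}\label{app:slope}

We work in the interval $[B,C]$, where an empty join means $B$. Put $\bar h(U)=h(U)-h(B)$ and $\varphi(U)=\nu(B)-\nu(U)$. Both functions are nondecreasing and vanish at $B$. The function $\bar h$ is submodular, and $\varphi$ is supermodular.

\begin{proof}[Proof for $c=x$]
We use the principal partition method for submodular functions \cite{fujishige}. For $T\in[B,C]$ and $\lambda\geq0$, let
\begin{align*}
\psi_T(\lambda)=\max_{B\leq U\leq T}\big[\varphi(U)-\lambda\bar h(U)\big].
\end{align*}
This is a convex Lipschitz function of $\lambda$, with $\psi_T(0)=\varphi(T)$. Any maximizer has $\bar h(U)\leq\delta/\lambda$, so Lemma \ref{lem:lattice}(b) shows that $\psi_T(\lambda)\to0$ as $\lambda\to\infty$. Where $\psi_T$ is differentiable, $-\psi_T'(\lambda)=\bar h(U)$ for every maximizer $U$.

Let $U$ be a maximizer for $C$, and $X_n$ a maximizer for $T_n$. The function $\gamma=\varphi-\lambda\bar h$ is supermodular, so
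\begin{align*}
\gamma(X_n\wedge U)\geq\gamma(X_n)+\gamma(U)-\gamma(X_n\vee U)\geq\gamma(X_n).
\end{align*}
Thus $X_n\wedge U$ is also a maximizer for $T_n$. By \eqref{eq:hyp}, for almost every $\lambda$,
\begin{align*}
-\sum_n\psi'_{T_n}(\lambda)\leq\sum_n\bar h(T_n\wedge U)\leq x\bar h(U)=-x\psi_C'(\lambda).
\end{align*}
Integrating over $\lambda$ gives $\sum_n\varphi(T_n)\leq x\varphi(C)$.
\end{proof}

\begin{proof}[Proof for a gap]
The recursion for $d_j$ gives $d_j/(d_j-1)=N/d_{j+1}$. It follows that every gap has the form
\begin{align*}
(x',x)=\Big(e,\frac d{d-1}\Big),\qquad\{d,e\}=\{d_j,N/d_j\},\quad d>1,\quad1\leq e\leq N-1.
\end{align*}
Here $d=d_j$ for the gap with left end $N/d_j$, and $e=d_j$ for the gap $(d_j,d_{j-1})$. Choose $n_1,n_2$ as in Lemma \ref{lem:tile}, and read the index of $T_n$ modulo $N$. Assume, for a contradiction, that $\sum_n\varphi(T_n)>e\varphi(C)$.

\emph{Step 1: a nontrivial stopping set.}
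For a family $(U_i)$ indexed by the cells of $[0,n_2]$, let
\begin{align*}
\Psi=\sum_i\varphi(U_i)-\sum_l\varphi\Big(\bigvee_{i\text{ meets }l}U_i\Big),
\end{align*}
where $l$ runs over the $d$-segments. Start with $U_i=T_i$. As $de=N$, the initial value is
\begin{align*}
\Psi_0\geq\frac{n_2}N\Big[\sum_n\varphi(T_n)-e\varphi(C)\Big]>0.
\end{align*}
Cycle indefinitely through the pairs $(i,l)$ in which $i$ meets $l$. At each pair, replace $U_i$ by $U_i\wedge J_{i,l}$, where $J_{i,l}$ is the join of the $U_{i'}$ over the other cells $i'$ that meet $l$. By supermodularity,
\begin{align*}
\varphi(U_i\wedge J_{i,l})-\varphi(J_{i,l})\geq\varphi(U_i)-\varphi(U_i\vee J_{i,l}).
\end{align*}
The joins for the other segments do not increase. Hence $\Psi$ never decreases.

From now on, let $U_i$ denote the limit of the $i$-th decreasing sequence. The terms $\varphi(U_i)$ converge, and a join of limits lies below the corresponding joins at all earlier times. So $\Psi\geq\Psi_0>0$ in the limit, and $U\triangleq\bigvee_iU_i>B$. By submodularity, the value of $h$ on each join converges to its value on the join of the limits. The limit $U_i$ lies below $J_{i,l}$ at every update of $(i,l)$, and consequently
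\begin{align}
U_i\leq\bigvee_{i'\neq i,\ i'\text{ meets }l}U_{i'}\quad\text{whenever $i$ meets $l$.}\label{eq:stop}
\end{align}

\emph{Step 2: the stopping set has redundancy at least $x$.}
For a residue $c$ modulo $N$, let $P_c=\bigvee_{i\equiv c}U_i$. Then $P_c\leq T_c\wedge U$. Mark the squares $(a,i)$ of $[0,n_1]\times[0,n_2]$ with $a\equiv i$. Since $1\leq e\leq N-1$, a cell of $[0,n_1]$ meets at most two $e$-segments, and the cells that meet a given $e$-segment have distinct residues. Call a cell \emph{shared} if it meets two $e$-segments. For a set $Z$ of marked squares, an $e$-segment $k$ and a shared cell $a$, define
\begin{align*}
V_k&=\bigvee\{U_i:(a',i)\notin Z\text{ for every cell $a'$ that meets }k\},\\
V'_a&=\bigvee\{U_i:i\equiv a,\ (a,i)\notin Z\},\\
\Theta(Z)&=\sum_k\bar h(V_k)-\sum_{a\text{ shared}}\bar h(V'_a).
\end{align*}
Because the residues are distinct, $V'_a\leq V_k$ whenever $a$ meets $k$.

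Suppose that $Z$ is nonempty. By Lemma \ref{lem:tile}, some tile $k\times l$ meets exactly one square $(a,i)$ of $Z$. Then $U_{i'}\leq V_k$ for every other cell $i'$ that meets $l$, and \eqref{eq:stop} gives $U_i\leq V_k$. Thus deleting $(a,i)$ from $Z$ leaves $V_k$ unchanged. If $a$ is not shared, no other term of $\Theta$ changes. If $a$ also meets $k'$, then $V_{k'}$ and $V'_a$ are each joined with $U_i$. Since $V'_a\leq V_{k'}$, submodularity gives
\begin{align*}
\bar h(V_{k'}\vee U_i)-\bar h(V_{k'})\leq\bar h(V'_a\vee U_i)-\bar h(V'_a).
\end{align*}
In both cases $\Theta$ does not increase.

Starting from the set of all marked squares and deleting them one at a time, we obtain
\begin{align*}
\frac{n_1}e\bar h(U)-\sum_{a\text{ shared}}\bar h(P_a)=\Theta(\emptyset)\leq\Theta(\text{all})\leq\sum_k\ \sum_{c\text{ absent from }k}\bar h(P_c).
\end{align*}
Here $c$ is absent from $k$ if no cell of residue $c$ meets $k$. There are $n_1/N$ cells of residue $c$. So the number of segments from which $c$ is absent, plus the number of shared cells of residue $c$, equals $n_1/e-n_1/N=(n_1/e)(1-1/d)$. Rearranging gives
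\begin{align*}
\sum_c\bar h(T_c\wedge U)\geq\sum_c\bar h(P_c)\geq\frac d{d-1}\bar h(U)=x\bar h(U).
\end{align*}
As $U>B$, this contradicts \eqref{eq:hyp}.
\end{proof}

\section{Proof of Lemma \ref{lem:tile}}\label{app:tile}

The proof is an induction on $j$, whose step is a combinatorial analogue of a reflection functor \cite{bgp}. We need a one-dimensional statement first.

\begin{lemma}\label{lem:fan}
Let $e>1$ and $e^*=e/(e-1)$, and let $n$ and $n/e$ be positive integers. Let $Z$ be a set of cells of $[0,n]$ such that no $e$-segment meets exactly one cell of $Z$. Then there is a set $Y$ of $e^*$-segments of $[0,n]$ such that every cell in $Z$ meets a member of $Y$, and no cell outside $Z$ meets exactly one member of $Y$.
\end{lemma}

\begin{proof}
Since $1/e+1/e^*=1$, an integer is a multiple of $e$ if and only if it is a multiple of $e^*$. Cutting at such integers, we may assume that none lies strictly between $0$ and $n$. Call a cell a \emph{link} if its interior contains a multiple of $e$, and a \emph{post} otherwise.

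For integers $a$ we have $\lfloor a/e\rfloor+\lceil a/e^*\rceil=a$. Hence $(a,a+1]$ contains a multiple of $e$ exactly when $[a,a+1)$ contains no multiple of $e^*$. It follows that the first and last cells are posts, and that any other cell is a post exactly when its interior contains a multiple of $e^*$. So each $e^*$-segment meets two consecutive posts and the links between them, and no other cell.

Group the $e$-segments into runs, joining two adjacent segments when their common link is in $Z$. Consider a run that meets $Z$. If it has one segment, then this segment meets no link of $Z$, so it meets at least two posts of $Z$. Otherwise its first and last segments each meet exactly one link of $Z$, so each meets a post of $Z$. In either case, let $a_1<a_2$ be the first and last posts of $Z$ met by the run. All cells of $Z$ met by the run lie in the range from $a_1$ to $a_2$, and all links in this range belong to $Z$. Put into $Y$ the $e^*$-segments whose two posts lie in this range, and do this for every run that meets $Z$.

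Every cell of $Z$ now meets a member of $Y$. A cell outside $Z$ that meets a member of $Y$ is a post strictly between some $a_1$ and $a_2$, and therefore meets two members.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tile}]
The statement is symmetric in the two axes, so assume $d=d_j$ and $e=N/d_j$. For $j=1$, each $1\times N$ tile meets exactly one marked square, and the claim is immediate.

We next note that the lemma for a given $j$ implies a dual statement for the same $j$:
\begin{quote}
$(*)$ For every nonempty set $Y$ of tiles, some marked square meets exactly one tile of $Y$.
\end{quote}
Indeed, repeated use of the lemma orders the marked squares as $z_1,z_2,\ldots$ and gives tiles $\tau_1,\tau_2,\ldots$, such that $\tau_s$ meets $z_s$ but no later square. These tiles are distinct. There are $n_1n_2/N$ marked squares and equally many tiles, so every tile occurs. If $s$ is the largest index with $\tau_s\in Y$, then $z_s$ meets no other tile of $Y$.

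Now let $j\geq2$, so that $d\leq N-1$ and $e>1$. Put
\begin{align*}
e^*=\frac e{e-1}=d_{j-1},\qquad d^*=N-d=\frac N{d_{j-1}}\geq1,\qquad n_2^*=\frac{n_2}d\,d^*.
\end{align*}
Cut $[0,n_1]\times[0,n_2^*]$ into $e^*\times d^*$ tiles, and mark the squares $(a,q)$ with $a\equiv\epsilon(-q-1)+c$. As $n_2^*=Nn_2/d-n_2$ and $n_1/e^*=n_1-n_1/e$, this is an instance of the lemma for $j-1$. Its rows have the same indices $l$ as the original rows. By induction it satisfies $(*)$.

Suppose that $Z$ is a nonempty set of marked squares of the original instance, and that no tile meets exactly one of them. For each $d$-segment $l$, let
\begin{align*}
Z_l=\{a:(a,i)\in Z\text{ for some cell $i$ that meets }l\}.
\end{align*}
The cells that meet $l$ have distinct residues, so $i$ is determined by $a$ and $l$. Hence no $e$-segment meets exactly one cell of $Z_l$. Let $Y_l$ be the set given by Lemma \ref{lem:fan}, and let $Y$ consist of the new tiles $k\times l$ with $k\in Y_l$. The set $Y$ is nonempty. Consider a marked square $(a,q)$ of the new instance. There are two cases.

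\emph{The cell $q$ lies in a single $d^*$-segment $l$.} Then the cell $Nl-q-1$ lies in $[(l+1)d-N,\,ld]$. Thus no cell congruent to $-q-1$ meets the $d$-segment $l$, and so $a\notin Z_l$. The square $(a,q)$ meets as many tiles of $Y$ as $a$ meets members of $Y_l$, and this number is not one.

\emph{The cell $q$ meets the $d^*$-segments $l-1$ and $l$.} Then $ld$ lies in the interior of the cell $i=Nl-q-1$. This cell meets both $d$-segments $l-1$ and $l$, and $(a,i)$ is marked. Hence $a\in Z_{l-1}$ and $a\in Z_l$ are each equivalent to $(a,i)\in Z$. If $(a,i)\in Z$, then $(a,q)$ meets a tile of $Y$ in each of the two rows. If not, then in neither row does it meet exactly one tile of $Y$. In both cases the total is not one.

No marked square of the new instance meets exactly one tile of $Y$. This contradicts $(*)$ and completes the induction.
\end{proof}

\end{document}
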